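\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mss}[1]{{\mathsf #1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\hq}{\widehat{\mathfrak q}}

\title[A short proof of the $\Gamma$-expansion of one-dimensional
diffusions]{A short proof of the full $\Gamma$-expansion for
non-reversible one-dimensional diffusions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ms I_\epsilon$ be the level two large deviations rate functional
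of the diffusion
\[
dX_\epsilon(t)=\mss b(X_\epsilon(t))\,dt
+\sqrt{2\epsilon\,\mss a(X_\epsilon(t))}\,dW_t
\]
on the one-dimensional torus. Landim and Maura obtained the full
$\Gamma$-expansion
\[
\ms I_\epsilon=\frac1\epsilon\,\ms J^{(-1)}+\ms J^{(0)}
+\sum_{p=1}^{\hq}\frac1{\theta^{(p)}_\epsilon}\,\ms J^{(p)}
\]
as $\epsilon\to0$. We give a short and self-contained proof of their
theorem. An integration by parts relates the diffusion exactly, at
each temperature, to an irreducible finite Markov chain. This identity
provides explicit test functions and a single explicit recovery
sequence, valid at every metastable time-scale, whether or not the
limiting chain is reversible or irreducible. No result on
metastability is used, and coefficients of class $C^1$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

On suitable long time-scales, a metastable Markov process resembles a
Markov chain which jumps among finitely many wells. This reduction has
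been justified by potential theory \cite{BH}, through the trace of the
process on the wells \cite{BL}, and through resolvent equations
\cite{LMS}. It is also visible in the Donsker--Varadhan rate
functional \cite{DV}. For reversible diffusions in a generic
potential, Di Ges\`u and Mariani \cite{DM} expanded this functional in
the sense of $\Gamma$-convergence, with one term for each time-scale.
Such expansions were later found for finite-state chains
\cite{BGL,L}, for reversible random walks in a potential \cite{LMiS},
and for reversible diffusions without the genericity assumption
\cite{LLM}.

Landim and Maura \cite{LM} derived the full expansion for
non-reversible diffusions on the one-dimensional torus. Their proof
takes from \cite{LM0} the convergence of the resolvents, hitting time
estimates and a list of properties of the energy landscape. From
\cite{L} it takes a decomposition of the finite-state functional over
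communicating classes. The recovery sequences are then of two kinds.
When the reduced chain is reversible on each class, they are localized
Gibbs measures with Gaussian boundary layers, and one case calls for a
modification of the potential. Otherwise, they are stationary states
of tilted diffusions, whose asymptotics have to be computed.

More recently, Kim and Seo \cite{KS} proved a general theorem, valid
in any dimension, which converts the convergence of the resolvents
into a $\Gamma$-expansion. Choi \cite{C} had obtained a transfer of
this kind for discrete systems with an irreducible limit. The recovery
measures of \cite{KS} are stationary states of tilted dynamics, built
separately on each communicating class. The convergence of the
resolvents is a hypothesis there, so that on the torus this route
still rests on \cite{LM0}. The leading order of the functional on the
circle is also studied by Koresski \cite{K}.

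In this article we prove the theorem of \cite{LM} directly, with no
tools beyond integration by parts and Laplace's method. Fix a
metastable time-scale $\theta$, and choose one point $z_k$ in each
metastable set. There are explicit probability measures $\nu_k$ and
explicit rates $Q(k,k\pm1)>0$ such that the generator $\ms L_\epsilon$
satisfies
\begin{equation}\label{intro}
\int\theta\,\ms L_\epsilon u\;d\nu_k
=\sum_{j=k\pm1}Q(k,j)\,[\,u(z_j)-u(z_k)\,]
\end{equation}
for every $\epsilon>0$ and every $u$ of class $C^2$. As
$\epsilon\to0$, the measures $\nu_k$ converge to the metastable states
and the rates $Q$ to those of the reduced chain. Both halves of the
$\Gamma$-convergence follow from \eqref{intro}.
\begin{itemize}
\item For the $\Gamma$-$\liminf$, we solve a Poisson equation between
consecutive points $z_k$. Identity \eqref{intro} is precisely the
condition under which the pieces form a $C^2$ test function.
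\item For the $\Gamma$-$\limsup$, we multiply the measures $\nu_k$ by
the harmonic interpolation of the optimal tilting of the chain $Q$. By
\eqref{intro}, the cost of the resulting measure is bounded by the
finite-state cost, with no error term.
\end{itemize}
The main point is to tilt the chain $Q$ rather than its limit. Since
$Q$ is always irreducible, no decomposition into classes is needed,
and reversibility plays no role. The price is that the argument,
unlike that of \cite{KS}, is confined to dimension one.

Several ingredients are borrowed. Identity \eqref{intro} is Green's
formula written with the scale function and the speed measure
\cite{IM}. It underlies the exact difference schemes of Tikhonov and
Samarskii \cite{TS}, and $Q$ is a time change of a trace chain, in the
spirit of \cite{BL}. Poisson equations were used to study the
metastability of this model in \cite{LS}. The idea of recovering a
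measure by stationary states of tilted dynamics comes from
\cite{L,LM}; our choice of the tilting makes that state elementary.
Its density is piecewise quadratic in the natural scale, like the
optimal profile in the cell problem of \cite{AMPSV,PS}. The hierarchy
of wells is that of \cite{LM0}, and the descent relation with which we
analyse it is a variant of the $h$-minima of Neveu and Pitman
\cite{NP}. At the first two scales we use mollification, which is
standard, and Gaussian recovery measures as in \cite{LM}.

\section{Notation and Results}\label{sec2}

We recall the setting of \cite{LM} and state the theorem.

\subsection*{The diffusion process}

Let $\bb T=\bb R/\bb Z$. Functions on $\bb T$ are identified with
$1$-periodic functions on $\bb R$. We write
$\mean f=\int_0^1f(x)\,dx$ and $\mu(f)=\int f\,d\mu$. The letter $C$
stands for positive constants which do not depend on $\epsilon$. The
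following hypothesis is assumed throughout.

\smallskip\noindent{\bf Condition H:} The functions $\mss a$, $\mss b$
belong to $C^1(\bb T)$, $\mss a>0$, and $\mss b$ has $2N$ zeros,
$N\ge1$, at each of which $\mss b'\ne0$.

\smallskip
In \cite{LM} the coefficients are of class $C^2$. Set
\[
\mss c=\mss b/\mss a\,,\qquad B=\mean{\mss c}\,,\qquad
S(x)=-\int_0^x\mss c(y)\,dy\,,\quad x\in\bb R\,,
\]
so that $S(x+1)=S(x)-B$. The diffusion is reversible only when $B=0$.
Its generator has domain $C^2(\bb T)$ and reads
\begin{equation}\label{gen}
\ms L_\epsilon u=\mss b\,u'+\epsilon\,\mss a\,u''
=\epsilon\,\mss a\,e^{S/\epsilon}\,\big(e^{-S/\epsilon}u'\big)'\,.
\end{equation}

\subsection*{Level $2$ large deviations}

The space $\mss P(\bb T)$ of probability measures on $\bb T$ carries
the weak topology. The rate functional of the empirical measure
\cite{DV} is
\begin{equation}\label{rate}
\ms I_\epsilon(\mu)=\sup\Big\{-\int\frac{\ms L_\epsilon u}{u}\,d\mu
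\;:\;u\in C^2(\bb T),\ u>0\Big\}\in[0,\infty]\,.
\end{equation}
We use the same formula for finite positive measures. The functional
is convex and positively homogeneous.

\subsection*{$\Gamma$-expansion}

Functionals $\ms U_\epsilon\colon\mss P(\bb T)\to[0,\infty]$
$\Gamma$-converge to $\ms U$ if two properties hold for every $\mu$.
First, $\liminf\ms U_\epsilon(\mu_\epsilon)\ge\ms U(\mu)$ whenever
$\mu_\epsilon\to\mu$ (the $\Gamma$-$\liminf$). Second,
$\limsup\ms U_\epsilon(\mu_\epsilon)\le\ms U(\mu)$ for some
$\mu_\epsilon\to\mu$, called a recovery sequence (the
$\Gamma$-$\limsup$).

\begin{definition}\label{def}
Speeds $\theta^{(p)}_\epsilon>0$ and functionals $\ms J^{(p)}$,
$-1\le p\le\hq$, form a full $\Gamma$-expansion of $\ms I_\epsilon$ if
\begin{enumerate}
\item $\theta^{(p)}_\epsilon/\theta^{(p+1)}_\epsilon\to0$ for $p<\hq$;
\item $\theta^{(p)}_\epsilon\ms I_\epsilon$ $\Gamma$-converges to
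$\ms J^{(p)}$ for every $p$;
\item $\{\ms J^{(p+1)}<\infty\}=\{\ms J^{(p)}=0\}$ for $p<\hq$;
\item the $\Gamma$-limit of $\beta_\epsilon\ms I_\epsilon$ is $0$
whenever $\beta_\epsilon>0$ and
$\beta_\epsilon/\theta^{(-1)}_\epsilon\to0$;
\item $\ms J^{(\hq)}$ vanishes at exactly one measure.
\end{enumerate}
\end{definition}

\subsection*{Pre-metastable time-scales}

The first two speeds are $\theta^{(-1)}_\epsilon=\epsilon$ and
$\theta^{(0)}_\epsilon=1$. Let $\mc C\subset\bb T$ be the set of zeros
of $\mss b$, and $m_\mu$ the density of the absolutely continuous part
of $\mu$. With the conventions $1/0=\infty$ and $1/\infty=0$, put
\begin{gather*}
\ms J^{(-1)}(\mu)=\frac14\int\frac{\mss b^2}{\mss a}\,d\mu
-\frac{B^2}{4\,\mean{1/(\mss a\,m_\mu)}}\;,\\
\ms J^{(0)}(\mu)=
\begin{cases}
\sum_{z\in\mc C}\mu(\{z\})\,\max\{\mss b'(z),0\}
&\text{if }\mu(\mc C)=1\,,\\
\infty&\text{otherwise}\,.
\end{cases}
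\end{gather*}

\begin{proposition}\label{p1}
The functionals $\epsilon\,\ms I_\epsilon$ $\Gamma$-converge to
$\ms J^{(-1)}$. Moreover, $\ms J^{(-1)}(\mu)=0$ if and only if
$\mu(\mc C)=1$.
\end{proposition}

\begin{proposition}\label{p2}
The functionals $\ms I_\epsilon$ $\Gamma$-converge to $\ms J^{(0)}$.
\end{proposition}

\subsection*{Metastable time-scales}

The remaining terms are defined by the recursion of \cite{LM0,LM}. Its
$p$-th \emph{layer} is a sequence $\ms M_p(k)$, $k\in\bb Z$, of finite
non-empty sets of local minima of $S$, such that
$\max\ms M_p(k)<\min\ms M_p(k+1)$,
$\ms M_p(k+\mf u_p)=\ms M_p(k)+1$ for some integer $\mf u_p\ge1$, and
$S$ takes a single value $s_p(k)$ on $\ms M_p(k)$. We write
$\ms M_p=\bigcup_k\ms M_p(k)$. The first layer consists of all the
local minima, taken as singletons, so that $\mf u_1=N$.

Write $j\sim k$ if $|j-k|=1$. For $j\sim k$, the \emph{gap} between
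$\ms M_p(k)$ and $\ms M_p(j)$ is the shortest closed interval which
meets both sets. Let $H_p(k,j)$ be the maximum of $S$ on this gap, and
$\ms W_p(k,j)$ the set where it is attained. This set consists of
finitely many local maxima of $S$. Define $\mf h_0=0$ and
\[
\mf h_p=\min\{H_p(k,j)-s_p(k):k\in\bb Z,\ j\sim k\}>0\,,\qquad
\theta^{(p)}_\epsilon=e^{\mf h_p/\epsilon}\,.
\]
The weights and the jump rates of the layer are
\begin{gather*}
\varpi(m)=\frac1{\mss a(m)}\sqrt{\frac{2\pi}{S''(m)}}\;,\qquad
\pi_p(k)=\sum_{m\in\ms M_p(k)}\varpi(m)\,,\qquad
\sigma_p(k,j)=\sum_{y\in\ms W_p(k,j)}\sqrt{\frac{2\pi}{-S''(y)}}\;,\\
R_p(k,j)=\frac{\mathbf 1\{H_p(k,j)-s_p(k)=\mf h_p\}}
{\pi_p(k)\,\sigma_p(k,j)}\;,\qquad j\sim k\,.
\end{gather*}
Let $\bb X_p$ be the nearest-neighbour chain on $\bb Z$ with rates
$R_p$. These rates are $\mf u_p$-periodic, so that $\bb X_p$ modulo
$\mf u_p$ is a Markov chain $\widehat{\bb X}_p$ on
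$E_p=\{0,\dots,\mf u_p-1\}$.

If $\widehat{\bb X}_p$ has only one closed irreducible class, the
recursion stops and $\hq=p$. Otherwise, the sets $\ms M_{p+1}(i)$ are
the unions $\bigcup_{k\in D}\ms M_p(k)$, where $D$ runs from left to
right over the closed irreducible classes of $\bb X_p$. We check in
Appendix \ref{app} that they form a layer and that $\hq<\infty$.

Functions on $E_p$ are identified with $\mf u_p$-periodic functions on
$\bb Z$, and $\sum_{(k,j)}$ denotes the sum over $k\in E_p$ and
$j=k\pm1$. The rate functional of $\widehat{\bb X}_p$ is
\begin{equation}\label{Ip}
\bb I^{(p)}(\omega)=\sup_{h\colon E_p\to(0,\infty)}\;
\sum_{(k,j)}\omega(k)\,R_p(k,j)\Big(1-\frac{h(j)}{h(k)}\Big)<\infty\,,
\qquad\omega\in\mss P(E_p)\,.
\end{equation}
The \emph{metastable states} are the measures
$\mu^p_k=\pi_p(k)^{-1}\sum_{m\in\ms M_p(k)}\varpi(m)\,\delta_m$,
$k\in E_p$, projected on $\bb T$. Their supports are disjoint. Let
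\[
\ms J^{(p)}(\mu)=
\begin{cases}
\bb I^{(p)}(\omega)&\text{if }\mu=\sum_{k\in E_p}\omega(k)\,\mu^p_k
\text{ with }\omega\in\mss P(E_p)\,,\\
\infty&\text{otherwise}\,.
\end{cases}
\]
The next statement is Theorem 2.7 of \cite{LM}, together with
Propositions 2.2--2.4 of that article.

\begin{theorem}\label{main}
Under condition {\rm H}, $\theta^{(p)}_\epsilon\ms I_\epsilon$
$\Gamma$-converges to $\ms J^{(p)}$ for $-1\le p\le\hq$, and
\[
\ms I_\epsilon=\frac1\epsilon\,\ms J^{(-1)}+\ms J^{(0)}
+\sum_{p=1}^{\hq}\frac1{\theta^{(p)}_\epsilon}\,\ms J^{(p)}
\]
is a full $\Gamma$-expansion in the sense of Definition \ref{def}.
\end{theorem}

\subsection*{Organization of the paper}

Sections \ref{sec3} and \ref{sec4} treat the two pre-metastable
scales. Section \ref{sec5} establishes \eqref{intro} and finds the
limits of its coefficients. The $\Gamma$-$\liminf$ and the
$\Gamma$-$\limsup$ at the metastable scales are proved in Sections
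\ref{sec6} and \ref{sec7}, and the latter ends with the proof of
Theorem \ref{main}. The few facts needed about the layers are proved
in Appendix \ref{app}.

\section{Proof of Proposition \ref{p1}}\label{sec3}

We first give a variational formula for $\ms J^{(-1)}$, and then a
smoothing estimate which serves at both pre-metastable scales. Let
$\mc F=\{f\in C^1(\bb T):\mean f=0\}$. The substitution
$f=\epsilon\,u'/u$ in \eqref{rate} gives
\begin{equation}\label{quad}
\epsilon\,\ms I_\epsilon(\mu)=\sup_{f\in\mc F}\;
-\int(\mss c f+f^2+\epsilon f')\,\mss a\,d\mu\,.
\end{equation}

The formula below is the definition of the first term in \cite{KS}.
Its evaluation is the extremal problem of Kolmogorov's interpolation
theorem \cite{Ko}, and we use the same near-minimizers as \cite{LM}.

\begin{lemma}\label{l1}
For all $\mu\in\mss P(\bb T)$,
$\;\ms J^{(-1)}(\mu)=\sup_{f\in\mc F}-\int(\mss c f+f^2)\,\mss a\,d\mu$.
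\end{lemma}

\begin{proof}
If $g=f+\mss c/2$, then $-(\mss c f+f^2)=\mss c^2/4-g^2$ and
$\mean g=B/2$. By homogeneity, it suffices to show that, with
$w=\mss a\,m_\mu$,
\[
\inf\Big\{\frac{\int g^2\,\mss a\,d\mu}{\mean g^2}
:g\in C^1(\bb T),\ \mean g\ne0\Big\}=\frac1{\mean{1/w}}\;\cdot
\]
The lower bound is trivial if $\mean{1/w}=\infty$, and follows
otherwise from $\mean g^2\le\mean{g^2w}\mean{1/w}$. Since $C^1(\bb T)$
is dense in $L^2(\mu+dx)$, in the upper bound we may use any bounded
Borel function $g$. Take $g=\mathbf 1_A/(w+\delta)$, where $A$ has
full Lebesgue measure and is null for the singular part of $\mu$. Then
$\int g^2\mss a\,d\mu=\mean{g^2w}\le\mean g$, so that the quotient is
at most $1/\mean{1/(w+\delta)}$. Let $\delta\downarrow0$.
\end{proof}

Fix $\mu\in\mss P(\bb T)$ and $\gamma>0$. Let $\xi$ be a standard
Gaussian variable, and set
\[
Y_x=x+\sqrt{\epsilon/\gamma}\;\xi\,,\qquad
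\Delta_x=\mss c(Y_x)-\mss c(x)+\sqrt{\epsilon\gamma}\;\xi\,,
\qquad\text{so that}\quad|\Delta_x|\le C\sqrt\epsilon\,|\xi|\,.
\]
Define $\mu_\epsilon\in\mss P(\bb T)$ by
\begin{equation}\label{smooth}
\int G\,\mss a\,d\mu_\epsilon
=\frac1{K_\epsilon}\int\bb E[G(Y_x)]\,\mss a(x)\,\mu(dx)\,,
\qquad G\in C(\bb T)\,,
\end{equation}
where $K_\epsilon$ is the normalizing constant. By dominated
convergence, $K_\epsilon\to1$ and $\mu_\epsilon\to\mu$.

\begin{lemma}\label{l2}
For $0<t<1$,
\[
K_\epsilon\,\epsilon\,\ms I_\epsilon(\mu_\epsilon)\le
\frac1t\,\ms J^{(-1)}(\mu)
+\frac1{4(1-t)}\int\bb E[\Delta_x^2]\,\mss a(x)\,\mu(dx)\,.
\]
\end{lemma}

\begin{proof}
Fix $f\in\mc F$, and let $\bar f(x)=\bb E[f(Y_x)]$, which also belongs
to $\mc F$. A Gaussian integration by parts gives
$\epsilon\,\bb E[f'(Y_x)]=\sqrt{\epsilon\gamma}\,\bb E[\xi f(Y_x)]$.
Hence
\begin{align*}
-\,\bb E\big[(\mss c f+f^2+\epsilon f')(Y_x)\big]
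&=-\,\mss c(x)\bar f(x)-t\,\bb E[f(Y_x)^2]
-\bb E\big[\Delta_xf(Y_x)+(1-t)f(Y_x)^2\big]\\
&\le-\,\mss c(x)\bar f(x)-t\,\bar f(x)^2
+\frac{\bb E[\Delta_x^2]}{4(1-t)}\;,
\end{align*}
by Jensen's inequality and by completing the square. Integrate against
$\mss a\,d\mu$, apply Lemma \ref{l1} with the function $t\bar f$, and
recall \eqref{quad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For the $\Gamma$-$\liminf$, fix $f$ in \eqref{quad}, pass to the limit
along the given sequence, and optimize over $f$ with Lemma \ref{l1}.
For the $\Gamma$-$\limsup$, take the measures \eqref{smooth} with
$\gamma=1$, and in Lemma \ref{l2} let $\epsilon\to0$ and then
$t\uparrow1$.

Clearly $\ms J^{(-1)}(\mu)=0$ if $\mu(\mc C)=1$. Conversely, suppose
that $\ms J^{(-1)}(\mu)=0$. Replacing $f$ by $tf$ in Lemma \ref{l1},
with $t$ small and of either sign, we find $\mu(\mss bf)=0$ for all
$f\in\mc F$. Thus $\mss b\,d\mu=\alpha\,dx$ for a constant $\alpha$.
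The open sets $\{\mss b>0\}$ and $\{\mss b<0\}$ are non-empty, and
integrating over them gives $\alpha\ge0$ and $\alpha\le0$. Therefore
$\mss b\,d\mu=0$, that is, $\mu(\mc C)=1$.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{sec4}

The lower bound needs one test function in \eqref{quad}, independent
of $\epsilon$. The upper bound is a second application of Lemma
\ref{l2}.

\subsection*{Second order $\Gamma$-$\liminf$}

Let $\mu_\epsilon\to\mu$. If $\mu(\mc C)<1$, then
$\liminf\epsilon\,\ms I_\epsilon(\mu_\epsilon)>0$ by Proposition
\ref{p1}, and $\ms I_\epsilon(\mu_\epsilon)\to\infty$. Suppose that
$\mu(\mc C)=1$.

Consider the convex set of $C^1$ functions $\phi\colon\bb T\to[0,1]$
such that $\phi(z)=\mathbf 1\{\mss b'(z)>0\}$ for $z\in\mc C$. As only
finitely many values are prescribed, its closure in $L^1(dx)$ contains
the indicators of $\{\mss c>0\}$ and of $\{\mss c<0\}$. Hence
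$\mean{\mss c\phi}$ takes both signs on this set, and by convexity it
vanishes for some $\phi$. Then $f=-\mss c\phi$ belongs to $\mc F$, and
$\mss cf+f^2=-\mss c^2\phi(1-\phi)\le0$. By \eqref{quad},
\[
\ms I_\epsilon(\mu_\epsilon)\ge\int\mss a\,(\mss c\phi)'\,d\mu_\epsilon
\;\longrightarrow\;\int\mss a\,(\mss c\phi)'\,d\mu=\ms J^{(0)}(\mu)\,,
\]
because $\mss a\,(\mss c\phi)'=\mss b'\phi$ on $\mc C$.

\subsection*{Second order $\Gamma$-$\limsup$}

Since $\ms I_\epsilon$ is convex and $\ms J^{(0)}$ is affine on its
domain, it is enough to treat $\mu=\delta_z$, $z\in\mc C$. Take the
measures \eqref{smooth} with $\gamma=|\mss c'(z)|$. As
$\ms J^{(-1)}(\delta_z)=0$, we may let $t\downarrow0$ in Lemma
\ref{l2}. By dominated convergence,
\[
\limsup_{\epsilon\to0}\ms I_\epsilon(\mu_\epsilon)
\le\lim_{\epsilon\to0}\frac{\mss a(z)\,\bb E[\Delta_z^2]}{4\epsilon}
=\frac{\mss a(z)\,(\mss c'(z)+\gamma)^2}{4\gamma}
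=\max\{\mss b'(z),0\}\,.
\]
This proves Proposition \ref{p2}. \qed

\section{Higher order expansion}\label{sec5}

We now construct the measures $\nu_k$ and the rates $Q$ of
\eqref{intro}, and compute their limits. From here on, $[x,y]$ is the
segment with endpoints $x,y\in\bb R$, whatever their order.

\subsection*{The energy landscape}

For $\ell\ge0$, write
\[
x\xrightarrow{\ell}y\qquad\text{if}\qquad S(y)\le S(x)
\quad\text{and}\quad\max_{[x,y]}S\le S(x)+\ell\,.
\]
This relation is reflexive and transitive, and it persists when $\ell$
increases. The next lemma, proved in Appendix \ref{app}, contains all
that the estimates require from the recursion.

\begin{lemma}\label{land}
For $1\le p\le\hq$ the following hold.
\begin{enumerate}
\item[(a)] $m\xrightarrow{\mf h_{p-1}}m'$ for all $k\in\bb Z$ and
$m,m'\in\ms M_p(k)$.
\item[(b)] For every $x\in\bb R\setminus\ms M_p$ there is
$m\in\ms M_p$ such that $x\xrightarrow{\mf h_{p-1}}m$ and $S(m)<S(x)$.
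\item[(c)] $\mf h_{p-1}<\mf h_p$.
\item[(d)] If $j\sim k$, $m\in\ms M_p(k)$ and $m'\in\ms M_p(j)$, then
the set of maximizers of $S$ on $[m,m']$ is $\ms W_p(k,j)$.
\end{enumerate}
\end{lemma}

Fix $1\le p\le\hq$. We abbreviate $\theta=\theta^{(p)}_\epsilon$ and
$s_k=s_p(k)$, and often omit $\epsilon$ from the notation. Let
$z_k=\min\ms M_p(k)$. As $z_{k+\mf u_p}=z_k+1$, the \emph{cells}
$[z_k,z_{k+1}]$ have length at most one. By (a) and (b),
\begin{equation}\label{desc}
\text{for every $x\in\bb R$ there is $i\in\bb Z$ such that }
x\xrightarrow{\mf h_{p-1}}z_i\,.
\end{equation}

\subsection*{An exact reduction}

For $j\sim k$, define
\[
r(k,j)=\int_{[z_k,z_j]}e^{S(y)/\epsilon}\,dy\,,\qquad
\chi_k(x)=\frac1{r(k,j)}\int_{[x,z_j]}e^{S(y)/\epsilon}\,dy
\quad\text{for }x\in[z_k,z_j]\,,
\]
and let $\chi_k=0$ outside $[z_{k-1},z_{k+1}]$. The function $\chi_k$
is continuous on $\bb R$, $\chi_k(z_k)=1$, and
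$\ms L_\epsilon\chi_k=0$ in each cell. Moreover, $\chi_k+\chi_j=1$ on
$[z_k,z_j]$. On $\bb R$, let
\[
\lambda(dx)=\frac{e^{-S(x)/\epsilon}}{\theta\,\epsilon\,\mss a(x)}\,dx\,,
\qquad Z_k=\int\chi_k\,d\lambda\,,\qquad
d\nu_k=\frac{\chi_k}{Z_k}\,d\lambda\,,\qquad
Q(k,j)=\frac1{Z_k\,r(k,j)}\;\cdot
\]
A shift of the indices by $\mf u_p$ multiplies $r$ by
$e^{-B/\epsilon}$ and $Z$ by $e^{B/\epsilon}$. Hence $Q$ is
$\mf u_p$-periodic, and $\nu_{k+\mf u_p}$ is the translate of $\nu_k$
by one. When $\nu_k$ acts on periodic functions, we regard it as an
element of $\mss P(\bb T)$.

The harmonic interpolation of $h\colon E_p\to(0,\infty)$ is
$\varphi_h=\sum_{k\in\bb Z}h(k)\chi_k$. It is continuous and
$1$-periodic, $\varphi_h\ge\min h$, and
\begin{equation}\label{interp}
\varphi_h=h(k)+\sum_{j\sim k}[h(j)-h(k)]\,\chi_j
\quad\text{on }[z_{k-1},z_{k+1}]\,.
\end{equation}

\begin{lemma}\label{green}
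Let $u$ be continuous on $\bb R$ and of class $C^2$ on each closed
cell. Then, with $\ms L_\epsilon u$ computed inside the cells,
\[
\nu_k(\theta\ms L_\epsilon u)
=\sum_{j\sim k}Q(k,j)\,[u(z_j)-u(z_k)]
-\frac{e^{-s_k/\epsilon}}{Z_k}\,\big[u'(z_k+)-u'(z_k-)\big]\,.
\]
\end{lemma}

\begin{proof}
By \eqref{gen},
$\theta\ms L_\epsilon u\,d\lambda=(e^{-S/\epsilon}u')'\,dx$. On
$[z_k,z_{k\pm1}]$ we have
$e^{-S/\epsilon}\chi_k'=\mp1/r(k,k\pm1)$, and an integration by parts
gives
\[
\int_{[z_k,z_{k\pm1}]}\chi_k\,(e^{-S/\epsilon}u')'\,dx
=\frac{u(z_{k\pm1})-u(z_k)}{r(k,k\pm1)}
\mp e^{-s_k/\epsilon}\,u'(z_k\pm)\,.
\]
Add the two identities and divide by $Z_k$.
\end{proof}

\subsection*{Asymptotics of the coefficients}

The two remaining lemmata share one bound. Suppose that
$x\xrightarrow{\mf h_{p-1}}z_i$ with $i\ne k$, and let $j$ be the
neighbour of $k$ on the side of $i$. Then
\begin{equation}\label{key}
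r(k,j)\,\chi_k(x)\le e^{[S(x)+\mf h_{p-1}]/\epsilon}\,.
\end{equation}
Indeed, we may assume that $z_{k-1}<x<z_{k+1}$. The left-hand side is
at most the integral of $e^{S/\epsilon}$ over
$[x,z_j]\cap[z_k,z_j]$. This interval has length at most one and lies
in $[x,z_i]$, where $S\le S(x)+\mf h_{p-1}$.

\begin{lemma}\label{kappa}
As $\epsilon\to0$,
\[
\kappa_\epsilon:=\max_{k,\,j\sim k}\frac{\nu_k(\chi_j)}{Q(k,j)}
=\max_k\;r(k,k+1)\int\chi_k\,\chi_{k+1}\,d\lambda\;\longrightarrow\;0\,.
\]
\end{lemma}

\begin{proof}
Given $x\in[z_k,z_{k+1}]$, choose $i$ as in \eqref{desc}. Apply
\eqref{key} to $\chi_k$ if $i>k$, and to $\chi_{k+1}$ if $i\le k$. In
both cases
$r(k,k+1)\chi_k(x)\chi_{k+1}(x)\le e^{[S(x)+\mf h_{p-1}]/\epsilon}$.
Hence
$\kappa_\epsilon\le C\epsilon^{-1}e^{(\mf h_{p-1}-\mf h_p)/\epsilon}$,
which vanishes by Lemma \ref{land}(c).
\end{proof}

\begin{lemma}\label{limits}
As $\epsilon\to0$, $Q(k,j)\to R_p(k,j)$ and $\nu_k\to\mu^p_k$ for all
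$k\in E_p$, $j\sim k$. Moreover, $\chi_k\to1$ uniformly on a fixed
neighbourhood of $\ms M_p(k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{land}(d) and Laplace's method, for small $\epsilon$,
\begin{equation}\label{res}
r(k,j)=[1+o(1)]\,\sqrt\epsilon\,\sigma_p(k,j)\,e^{H_p(k,j)/\epsilon}
\ge C^{-1}\sqrt\epsilon\;e^{(s_k+\mf h_p)/\epsilon}\,.
\end{equation}
Let $\eta=(\mf h_p-\mf h_{p-1})/2$, and let $U$ be the connected
component of $\{S\le s_k+\mf h_{p-1}+\eta\}$ which contains $z_k$. By
Lemma \ref{land}(a), $\ms M_p(k)$ lies in the interior of $U$. Since
$U$ does not meet $\ms W_p(k,k\pm1)$, it is a compact subinterval of
$(z_{k-1},z_{k+1})$, and $U\cap\ms M_p=\ms M_p(k)$.

The minimizers of $S$ on $U$ are exactly the points of $\ms M_p(k)$.
Indeed, if $x\in U\setminus\ms M_p(k)$ and $S(x)\le s_k$, then the
point $m$ of Lemma \ref{land}(b) belongs to $U\cap\ms M_p$ and
satisfies $S(m)<s_k$, which is impossible. Furthermore, by
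\eqref{res}, for $x\in U\cap[z_k,z_j]$,
\[
1-\chi_k(x)=\frac1{r(k,j)}\int_{[z_k,x]}e^{S(y)/\epsilon}\,dy
\le C\epsilon^{-1/2}e^{-\eta/\epsilon}\,.
\]
This proves the last assertion of the lemma.

For $x\notin U$ we claim that
\[
\chi_k(x)\,e^{-[S(x)-s_k]/\epsilon}\le C\epsilon^{-1/2}e^{-\eta/\epsilon}\,.
\]
Choose $i$ as in \eqref{desc}. If $i\ne k$, the claim follows from
\eqref{key} and \eqref{res}. If $i=k$, the segment $[x,z_k]$ leaves
$U$, so that
$S(x)+\mf h_{p-1}\ge\max_{[x,z_k]}S>s_k+\mf h_{p-1}+\eta$, and the
claim holds again.

Laplace's method on $U$ now gives, for every $f\in C(\bb T)$,
\[
\theta\sqrt\epsilon\;e^{s_k/\epsilon}\int f\chi_k\,d\lambda
=\frac1{\sqrt\epsilon}\int_{z_{k-1}}^{z_{k+1}}
\frac{f\,\chi_k}{\mss a}\,e^{-(S-s_k)/\epsilon}\,dx
\;\longrightarrow\sum_{m\in\ms M_p(k)}\varpi(m)f(m)\,.
\]
In particular $\theta\sqrt\epsilon\,e^{s_k/\epsilon}Z_k\to\pi_p(k)$,
and $\nu_k\to\mu^p_k$. Finally, by \eqref{res},
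\[
Q(k,j)=[1+o(1)]\,
\frac{e^{-[H_p(k,j)-s_k-\mf h_p]/\epsilon}}{\pi_p(k)\,\sigma_p(k,j)}
\;\longrightarrow\;R_p(k,j)\,.\qedhere
\]
\end{proof}

\section{The $\Gamma$-$\liminf$ in the metastable time-scales}
\label{sec6}

We keep the notation of Section \ref{sec5} and prove the lower bound.

\begin{proposition}\label{inf}
If $\mu_\epsilon\to\mu$, then
$\liminf_{\epsilon\to0}\theta\,\ms I_\epsilon(\mu_\epsilon)
\ge\ms J^{(p)}(\mu)$.
\end{proposition}

The test functions come from the following lemma.

\begin{lemma}\label{test}
Let $h\colon E_p\to(0,\infty)$ and $g\in C(\bb T)$ satisfy
\begin{equation}\label{comp}
\mu^p_k(g)=\sum_{j\sim k}R_p(k,j)\,[h(j)-h(k)]\,,\qquad k\in E_p\,.
\end{equation}
Then there are $u_\epsilon\in C^2(\bb T)$ such that
$\theta\ms L_\epsilon u_\epsilon\to g$ and
$u_\epsilon-\varphi_h\to0$, uniformly on $\bb T$.
\end{lemma}

\begin{proof}
Choose $\zeta_i\in C(\bb T)$, $i\in E_p$, with
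$\mu^p_k(\zeta_i)=\mathbf 1\{i=k\}$. By Lemma \ref{limits}, the matrix
$(\nu_k(\zeta_i))$ tends to the identity. Hence, for small $\epsilon$,
there is a function $g_\epsilon=g+\sum_i\alpha_i\zeta_i$ such that
\begin{equation}\label{compe}
\nu_k(g_\epsilon)=\sum_{j\sim k}Q(k,j)\,[h(j)-h(k)]
\quad\text{for all }k\,.
\end{equation}
By \eqref{comp} and Lemma \ref{limits}, $\alpha_i\to0$, so that
$g_\epsilon\to g$ uniformly.

On each cell $[z_k,z_{k+1}]$, let $u_\epsilon$ be the unique solution
of $\theta\ms L_\epsilon u=g_\epsilon$ with boundary values $h(k)$ and
$h(k+1)$:
\[
u_\epsilon(x)=\varphi_h(x)-r(k,k+1)\int_{z_k}^{z_{k+1}}
\chi_{k+1}(x\wedge y)\,\chi_k(x\vee y)\,g_\epsilon(y)\,\lambda(dy)\,.
\]
The function $u_\epsilon$ is continuous and $1$-periodic. By
monotonicity,
$\chi_{k+1}(x\wedge y)\chi_k(x\vee y)\le\chi_{k+1}(y)\chi_k(y)$, whence
$\|u_\epsilon-\varphi_h\|_\infty\le
\kappa_\epsilon\|g_\epsilon\|_\infty\to0$. Comparing Lemma \ref{green}
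with \eqref{compe}, we see that $u_\epsilon'$ has no jump at any
$z_k$. By the equation, neither has $u_\epsilon''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inf}]
For $h$, $g$, $u_\epsilon$ as in the lemma and $\epsilon$ small,
$u_\epsilon\ge\frac12\min h$, and therefore
\begin{equation}\label{low}
\theta\,\ms I_\epsilon(\mu_\epsilon)\ge
-\int\frac{\theta\ms L_\epsilon u_\epsilon}{u_\epsilon}\,d\mu_\epsilon\,.
\end{equation}

Suppose first that $\mu$ is not a convex combination of the measures
$\mu^p_k$. Their supports being disjoint, it is not a linear
combination of them either. Hence, for any $A>0$, there is
$g\in C(\bb T)$ with $\mu(g)=-A$ and $\mu^p_k(g)=0$ for all $k$. Take
$h=1$. Then $u_\epsilon\to1$ uniformly, and the right-hand side of
\eqref{low} tends to $A$. Thus
$\theta\,\ms I_\epsilon(\mu_\epsilon)\to\infty$.

Suppose now that $\mu=\sum_k\omega(k)\mu^p_k$. Take any $h>0$ and any
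$g$ satisfying \eqref{comp}. The integrand in \eqref{low} is uniformly
bounded. By \eqref{interp} and Lemma \ref{limits}, it converges to
$g/h(k)$ uniformly on a neighbourhood of $\ms M_p(k)$. Since
$\mu_\epsilon\to\mu$, the right-hand side of \eqref{low} tends to
\[
-\sum_{k\in E_p}\omega(k)\,\frac{\mu^p_k(g)}{h(k)}
=\sum_{(k,j)}\omega(k)\,R_p(k,j)\Big(1-\frac{h(j)}{h(k)}\Big)\,.
\]
The supremum of this expression over $h$ is $\ms J^{(p)}(\mu)$.
\end{proof}

\section{The $\Gamma$-$\limsup$ in the metastable time-scales}
\label{sec7}

This section provides the recovery sequence and completes the proof of
the theorem.

\begin{proposition}\label{sup}
For every $\omega\in\mss P(E_p)$ there are probability measures
$\mu_\epsilon\to\sum_k\omega(k)\mu^p_k$ such that
$\limsup_{\epsilon\to0}\theta\,\ms I_\epsilon(\mu_\epsilon)
\le\bb I^{(p)}(\omega)$.
\end{proposition}

Let $\bb I_\epsilon$ be the functional \eqref{Ip} with $Q$ in place of
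$R_p$. The next lemma compares the diffusion with the chain $Q$ at a
fixed temperature. We denote by $\|\cdot\|$ the total variation norm.

\begin{lemma}\label{rec}
Let $\epsilon>0$, let $\omega\in\mss P(E_p)$ be strictly positive, and
set $q(k,j)=\omega(k)Q(k,j)$. There is a finite positive measure
$\varrho$ on $\bb T$ such that
\[
\Big\|\varrho-\sum_{k\in E_p}\omega(k)\,\nu_k\Big\|
\le2\,\kappa_\epsilon\sum_{(k,j)}q(k,j)
\qquad\text{and}\qquad
\theta\,\ms I_\epsilon(\varrho)\le\bb I_\epsilon(\omega)\,.
\]
\end{lemma}

\begin{proof}
Since all $q(k,j)$ are positive, the function
$h\mapsto\sum_{(k,j)}q(k,j)h(j)/h(k)$ has compact sublevel sets in
$\{h>0:h(0)=1\}$. Let $h$ be a minimizer, and put
$\tilde q(k,j)=q(k,j)h(j)/h(k)$. Then
\begin{equation}\label{opt}
\bb I_\epsilon(\omega)=\sum_{(k,j)}[q(k,j)-\tilde q(k,j)]\ge0\,,
\qquad\sum_{(k,j)}\tilde q(k,j)\,[F(z_j)-F(z_k)]=0
\end{equation}
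for every $1$-periodic function $F$. The second identity is obtained
by replacing $h(k)$ with $h(k)e^{tF(z_k)}$ and differentiating at
$t=0$. With $\varphi=\varphi_h$, define
\[
d\varrho=\sum_{k\in E_p}\omega(k)\,\frac{\varphi}{h(k)}\,d\nu_k\,.
\]
By \eqref{interp} and the definition of $\kappa_\epsilon$,
\[
\Big\|\varrho-\sum_{k\in E_p}\omega(k)\,\nu_k\Big\|
\le\sum_{(k,j)}\omega(k)\,\Big|\frac{h(j)}{h(k)}-1\Big|\,\nu_k(\chi_j)
\le\kappa_\epsilon\sum_{(k,j)}[\tilde q(k,j)+q(k,j)]\,.
\]
As $\sum\tilde q\le\sum q$ by \eqref{opt}, the first bound follows.

To prove the second one, fix a positive $u\in C^2(\bb T)$ and write
$u=\varphi\,e^F$. For $k\in E_p$, let
\[
v_k=\varphi\,[\,1+F-F(z_k)\,]\,.
\]
This function is continuous and of class $C^2$ on each closed cell.
Inside the cells $\ms L_\epsilon\varphi=0$, and therefore
\[
\varphi\,\frac{\ms L_\epsilon u}u
=\varphi\,\ms L_\epsilon F+2\epsilon\,\mss a\,\varphi'F'
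+\epsilon\,\mss a\,\varphi\,(F')^2
=\ms L_\epsilon v_k+\epsilon\,\mss a\,\varphi\,(F')^2
\ge\ms L_\epsilon v_k\,.
\]
The derivative $v_k'=\varphi'\,[F-F(z_k)]+\varphi\,u'/u$ has no jump
at $z_k$. Hence, by Lemma \ref{green},
\[
\nu_k\Big(\varphi\,\frac{\theta\ms L_\epsilon u}u\Big)
\ge\nu_k(\theta\ms L_\epsilon v_k)
=\sum_{j\sim k}Q(k,j)\,\big\{h(j)-h(k)+h(j)\,[F(z_j)-F(z_k)]\big\}\,.
\]
Multiply by $\omega(k)/h(k)$ and sum over $k\in E_p$. By \eqref{opt},
the terms containing $F$ cancel, and we obtain
$\int(\theta\ms L_\epsilon u/u)\,d\varrho\ge-\bb I_\epsilon(\omega)$.
Since $u$ is arbitrary, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
For $\epsilon<1$, apply the lemma to
$\omega_\epsilon=(1-\epsilon)\,\omega+\epsilon/\mf u_p$, and call the
resulting measure $\varrho_\epsilon$. By Lemma \ref{limits},
\[
q_\epsilon(k,j):=\omega_\epsilon(k)\,Q(k,j)\;\longrightarrow\;
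q_0(k,j):=\omega(k)\,R_p(k,j)\,.
\]
By Lemmata \ref{kappa} and \ref{limits},
$\varrho_\epsilon\to\sum_k\omega(k)\mu^p_k$ weakly. In particular
$\varrho_\epsilon(\bb T)\to1$. The probability measures
$\mu_\epsilon=\varrho_\epsilon/\varrho_\epsilon(\bb T)$ have the same
limit, and
$\theta\,\ms I_\epsilon(\mu_\epsilon)\le
\bb I_\epsilon(\omega_\epsilon)/\varrho_\epsilon(\bb T)$.

Fix $0<t<1$. For small $\epsilon$ we have $q_\epsilon-tq_0\ge0$. As
$1-h(j)/h(k)\le1$ for every $h>0$,
\[
\bb I_\epsilon(\omega_\epsilon)\le t\,\bb I^{(p)}(\omega)
+\sum_{(k,j)}[q_\epsilon(k,j)-t\,q_0(k,j)]\,.
\]
Let $\epsilon\to0$ and then $t\uparrow1$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We go through Definition \ref{def}. Condition (1) follows from Lemma
\ref{land}(c), and condition (2) from Propositions \ref{p1}, \ref{p2},
\ref{inf} and \ref{sup}. Since $\ms J^{(-1)}$ is finite,
$\beta_\epsilon\ms I_\epsilon$ tends to $0$ along the recovery
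sequences of Proposition \ref{p1} if $\beta_\epsilon/\epsilon\to0$.
This gives (4). Condition (3) for $p=-1$ is part of Proposition
\ref{p1}. For $p=0$, both sets in (3) consist of the measures carried
by $\{z\in\mc C:\mss b'(z)<0\}$.

Let $p\ge1$. The sum in \eqref{Ip} is a concave function of $\log h$
which vanishes at the origin. Thus $\bb I^{(p)}(\omega)=0$ exactly
when its gradient vanishes there, that is, when $\omega$ is stationary
for $\widehat{\bb X}_p$. The stationary laws of a finite chain are the
mixtures of the stationary laws of its closed irreducible classes. For
$p=\hq$ there is only one such class, which proves (5).

For $p<\hq$, these classes are the projections of the closed
irreducible classes $D$ of $\bb X_p$, and $R_p(k,j)>0$ for all
neighbours $k,j\in D$ (see Appendix \ref{app}). For such neighbours,
$\pi_p(k)R_p(k,j)=1/\sigma_p(k,j)$ is symmetric in $k$ and $j$. The
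stationary law $\omega_D$ of the class is therefore proportional to
$\pi_p$, and $\sum_k\omega_D(k)\mu^p_k$ is the metastable state of the
layer $p+1$ associated with $D$. Hence $\{\ms J^{(p)}=0\}$ is the
convex hull of the measures $\mu^{p+1}_i$, which is
$\{\ms J^{(p+1)}<\infty\}$. \qed

\appendix

\section{Metastable structure}\label{app}

We verify that the recursion of Section \ref{sec2} is well defined,
and then prove Lemma \ref{land}. A much finer description of the
layers is given in \cite{LM0}.

If $R_p(k,j)>0$, then
$s_p(k)+\mf h_p=H_p(k,j)\ge s_p(j)+\mf h_p$. Thus
\begin{equation}\label{down}
R_p(k,j)>0\quad\Longrightarrow\quad s_p(j)\le s_p(k)\,,
\text{ with strict inequality if }R_p(j,k)=0\,.
\end{equation}

Suppose that $\widehat{\bb X}_p$ has at least two closed irreducible
classes. As the jumps are to nearest neighbours, each class is a
proper arc of the cycle $\bb Z/\mf u_p\bb Z$. Its preimage in $\bb Z$
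consists of the translates, by multiples of $\mf u_p$, of a finite
interval, and each translate is a closed irreducible class of
$\bb X_p$. From any state, $\bb X_p$ can reach one of the intervals
obtained in this way, so it has no other closed irreducible class.

Inside such an interval all nearest-neighbour rates are positive, by
irreducibility, and $s_p$ is constant, by \eqref{down}. The sets
$\ms M_{p+1}(i)$ therefore form a layer, whose period $\mf u_{p+1}$ is
the number of closed irreducible classes of $\widehat{\bb X}_p$. By
the definition of $\mf h_p$, some state is not absorbing. Hence
$\mf u_{p+1}<\mf u_p$, and the recursion stops.

\begin{proof}[Proof of Lemma \ref{land}]
At each level, (d) follows from (a) and (c). Indeed, on the convex
hull of $\ms M_p(k)$ we have
$S\le s_p(k)+\mf h_{p-1}<H_p(k,j)$, and the same holds with $k$ and
$j$ exchanged.

We prove (a)--(c) by induction. For $p=1$, (a) and (c) are trivial.
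Property (b) holds because, from any point which is not a local
minimum, $S$ decreases strictly to an adjacent local minimum.

Assume the lemma for some $p<\hq$. By (d) and \eqref{down},
\begin{equation}\label{jump}
R_p(k,j)>0\quad\Longrightarrow\quad m\xrightarrow{\mf h_p}m'
\quad\text{for all }m\in\ms M_p(k),\ m'\in\ms M_p(j)\,.
\end{equation}
Property (a) at level $p+1$ follows from (a) and (c) at level $p$,
\eqref{jump} and transitivity.

For (b), let $x\notin\ms M_{p+1}$. By the induction hypothesis, there
are $k$ and $m\in\ms M_p(k)$ such that $x\xrightarrow{\mf h_p}m$, and
either $m=x$ or $S(m)<S(x)$. If $m\in\ms M_{p+1}$, then $m\ne x$ and
we are done. Otherwise, follow a path of $\bb X_p$ from $k$ until it
first enters a closed irreducible class. By \eqref{jump},
$m\xrightarrow{\mf h_p}m'$ for a point $m'\in\ms M_{p+1}$ in the last
state of the path. The last jump cannot be reversed, so that
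$S(m')<S(m)\le S(x)$ by \eqref{down}.

For (c), let $D=\{k,\dots,l\}$ be the class which defines
$\ms M_{p+1}(i)$. The gap to the right of $\ms M_{p+1}(i)$ contains
the gap between $\ms M_p(l)$ and $\ms M_p(l+1)$, and $R_p(l,l+1)=0$.
Hence
\[
H_{p+1}(i,i+1)-s_{p+1}(i)\ge H_p(l,l+1)-s_p(l)>\mf h_p\,.
\]
The same argument applies on the left. By periodicity, $\mf h_{p+1}$
is the minimum of finitely many such differences, and so
$\mf h_{p+1}>\mf h_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPSV} S. Arnrich, A. Mielke, M. A. Peletier, G. Savar\'e,
M. Veneroni: Passing to the limit in a Wasserstein gradient flow: from
diffusion to reaction. Calc. Var. Partial Differential Equations
{\bf 44}, 419--454 (2012).

\bibitem{BL} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{BGL} L. Bertini, D. Gabrielli, C. Landim: Metastable
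$\Gamma$-expansion of finite state Markov chains level two large
deviations rate functions. arXiv:2207.02588 (2022).

\bibitem{BH} A. Bovier, F. den Hollander: \emph{Metastability: A
Potential-Theoretic Approach}. Springer, 2015.

\bibitem{C} K. Choi: A $\Gamma$-convergence of level-two large
deviation for metastable systems: the case of zero-range processes.
arXiv:2405.10631 (2024).

\bibitem{DM} G. Di Ges\`u, M. Mariani: Full metastable asymptotic of
the Fisher information. SIAM J. Math. Anal. {\bf 49}, 3048--3072
(2017).

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation
of certain Markov process expectations for large time, I. Comm. Pure
Appl. Math. {\bf 28}, 1--47 (1975).

\bibitem{IM} K. It\^o, H. P. McKean: \emph{Diffusion Processes and
their Sample Paths}. Springer, 1965.

\bibitem{KS} D. Kim, I. Seo: Gamma expansions of level two large
deviation rate functionals for metastable diffusions.
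arXiv:2610.22117 (2026).

\bibitem{Ko} A. N. Kolmogorov: Interpolation and extrapolation of
stationary random sequences. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 5},
3--14 (1941).

\bibitem{K} M. Koresski: Vanishing-noise asymptotics for
Donsker--Varadhan rate functions on the circle. arXiv:2609.30113
(2026).

\bibitem{L} C. Landim: Metastability from the large deviations point
of view: a $\Gamma$-expansion of the level two large deviations rate
functional of non-reversible finite-state Markov chains.
arXiv:2209.11532 (2022).

\bibitem{LLM} C. Landim, J. Lee, M. Mariani: The Gamma expansion of
the level two large deviation rate functional for reversible diffusion
processes. arXiv:2509.13222 (2025).

\bibitem{LMS} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. {\bf 27} (2025).

\bibitem{LM0} C. Landim, C. Maura: From one-dimensional diffusion
processes metastable behaviour to parabolic equations asymptotics.
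arXiv:2505.20217 (2025).

\bibitem{LM} C. Landim, C. Maura: Full $\Gamma$-expansion for the
level-two large deviation rate functionals of non-reversible
one-dimensional diffusions with periodic boundary conditions.
arXiv:2606.17859 (2026).

\bibitem{LMiS} C. Landim, R. Misturini, F. Sau: Full
$\Gamma$-expansion of reversible Markov chains level two large
deviations rate functionals. arXiv:2303.00671 (2023).

\bibitem{LS} C. Landim, I. Seo: Metastability of one-dimensional,
non-reversible diffusions with periodic boundary conditions.
arXiv:1710.06672 (2017).

\bibitem{NP} J. Neveu, J. Pitman: Renewal property of the extrema and
tree property of the excursion of a one-dimensional Brownian motion.
S\'eminaire de Probabilit\'es {\bf 23}, 239--247 (1989).

\bibitem{PS} M. A. Peletier, A. Schlichting: Cosh gradient systems and
tilting. arXiv:2203.05435 (2022).

\bibitem{TS} A. N. Tikhonov, A. A. Samarskii: Homogeneous difference
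schemes. Zh. Vychisl. Mat. Mat. Fiz. {\bf 1}, 5--63 (1961).

\end{thebibliography}

\end{document}
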